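\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{subsec}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\bS}[1]{\mathbf S^{#1}}
\newcommand{\bD}[1]{\mathbf D^{#1}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bK}{\mathbf K}
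\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Ad}{\bA_\bullet}
\newcommand{\Bd}{\bB_\bullet}
\newcommand{\Pd}{\bP_\bullet}
\newcommand{\Ud}{\bU_\bullet}
\newcommand{\Wd}{\bW_\bullet}
\newcommand{\Yd}{\bY_\bullet}
\newcommand{\pin}[2]{\pi^\natural_{#1,#2}}
\newcommand{\G}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\vare}{\varepsilon}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{The order of the operations generating unstable homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Blanc, and Sen showed that the homotopy groups of a wedge of simply-connected
spheres are generated by the fundamental classes and their Whitehead products under
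simplicial higher order operations. We determine exactly which orders are needed:
the operations of order at most $r$ generate these groups through dimension $n\geq3$
if and only if $r\geq 3$ and $r\geq p$ for every prime $p\leq n/2$. The fundamental
classes are the only generators required, and the wedges need not be simply connected.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

According to a theorem of Joel Cohen \cite{Co}, the stable stems can be recovered from
the classes of Hopf invariant one by means of higher Toda brackets. Basu, Blanc, and Sen
proved an unstable counterpart in \cite[Theorem C]{BBS1}: starting from the fundamental
classes and their Whitehead products, one obtains every element in the homotopy groups
of a finite wedge of simply-connected spheres by composition and \emph{simplicial higher
order operations}. They studied the way these operations combine in \cite{BBS2}.

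That theorem places no bound on the order of the operations, and we know of no later work
which does. The purpose of this paper is to find the optimal bound in every range of
dimensions.

For the question to be meaningful, an operation must not be allowed to conceal the class
it produces among its choices. The operations of \cite{BBS1} are associated to an augmented
simplicial space $\Wd\to\bV$ whose terms are wedges of spheres. We call a non-degenerate
$t$-sphere in $\bW_s$ an \emph{$(s,t)$-cell}, of \emph{total dimension} $s+t$.
An operation of order $s+1$ takes a class in $\pi_{N-s}\bW_s$, together with coherent
nullhomotopies of its faces, to a class in $\pi_N\bV$ (see Section \ref{cops}).

\begin{defn}\label{dadm}
An operation with values in $\pi_N\bV$ is \emph{admissible} if $\Wd$ has finitely many
cells, all of total dimension less than $N$.
\end{defn}

All the inputs and choices for such an operation lie in homotopy groups of dimension less
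than $N$, apart from the choices in $\pi_N\bW_0$. We shall therefore use it only after
$\pi_N\bW_0$ has been generated. The classes of dimension less than $N$ are available by
induction.

\begin{defn}\label{dgen}
For $N,r\geq1$, let $\G^r_N$ be the smallest family of subgroups
$\G(\bV)\subseteq\pi_N\bV$, indexed by the finite wedges $\bV$ of spheres of positive
dimensions, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\G(\bV)$ contains the fundamental classes of the $N$-spheres of $\bV$, and is
stable under the action of $\pi_1\bV$.
\item If the restriction of $\varphi:\bU\to\bV$ to each $N$-sphere of $\bU$ lies in
$\G(\bV)$, then $\varphi_\#\G(\bU)\subseteq\G(\bV)$.
\item $\G(\bV)$ contains the values of all admissible operations of order $\leq r$
associated to an augmentation $\Wd\to\bV$ for which $\G(\bW_0)=\pi_N\bW_0$.
\end{enumerate}
The operations of order $\leq r$ \emph{generate in dimension $N$} if
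$\G^r_N(\bV)=\pi_N\bV$ for all $\bV$. We write $\omega(N)$ for the least such $r$.
\end{defn}

This is more demanding than the notion of generation in \cite[Definition 0.3]{BBS1}
(see Remarks \ref{rneed} and \ref{rcompare}). Our main result is:

\begin{thma}
Let $n\geq3$. The operations of order $\leq r$ generate the homotopy groups of all finite
wedges of spheres in all dimensions $N\leq n$ if and only if $r\geq3$ and $r\geq p$ for
every prime $p\leq n/2$. The answer is the same if all Whitehead products are admitted as
additional generators.
\end{thma}

\noindent See Theorem \ref{tmain} below. Thus third order operations suffice through
dimension $9$, fifth order through dimension $13$, and seventh order through dimension
$21$, and none of these ranges can be extended. In particular, no finite order suffices
in all dimensions. Theorem A follows by Bertrand's postulate from a finer statement:

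\begin{thmb}
We have $\omega(3)=3$, and $\omega(2p)=p$ for each odd prime $p$. For all other $N$,
$\omega(N)\leq\max\{3,\lceil N/4\rceil\}$.
\end{thmb}

\noindent See Theorem \ref{tomega} below. The class responsible for $\omega(2p)=p$ is
Serre's element $\alpha_1(p)\in\pi_{2p}\bS{3}$. The obstruction to decomposing it holds for
all operations, admissible or not:

\begin{thmc}
Let $p$ be an odd prime, and suppose that an operation of order $s+1<p$, associated to an
$s$-skeletal $\Wd\to\bS{3}$, has a value in $\pi_{2p}\bS{3}$ with non-zero $p$-component.
Then either some $3$-sphere of $\bW_0$ is mapped to $\bS{3}$ with degree prime to $p$, or
the corresponding class in $\pi_{2p}\|\Wd\|$ has non-zero mod $p$ Hurewicz image.
\end{thmc}

\noindent See Theorem \ref{tlower} below. In either case the $p$-component of the value
depends on a choice in $\pi_{2p}\bS{3}$ itself.

For $\bS{k}$ with $k\geq4$, our upper bound comes from a vanishing line in the suspension
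spectral sequence of \cite[\S 5]{BBS1}. For $\bS{3}$ this gives only $\lceil N/2\rceil$,
which is not enough for Theorem A. In Section \ref{cthree} we therefore construct other
simplicial spaces, by pulling back the James--Toda fibration over a simplicial model of its
base. The lower bound is proved in Section \ref{clower}, by showing that the Steenrod power
$\cP^1$ vanishes on certain three-dimensional classes.

\begin{remark}\label{rcredit}
The possibility of dispensing with the Whitehead products is not in itself new: they are
exhibited as values of higher operations in \cite[\S 5]{BBS1} and \cite[\S 4]{BBS2}, and
once circles and arbitrary orders are allowed, generation from the group structure is
implicit in Kan's work \cite{K}. Vanishing lines obtained by counting degeneracies go back
to Curtis \cite{Cu}; see \cite{B} for a vanishing line in the setting of $\Pi$-algebras.
Lemma \ref{llie} is a connectivity estimate for derived Lie functors, of the kind studied
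in \cite{Cu,BrM}. The class $\alpha_1(3)$ is located in the suspension spectral sequence in
\cite[\S 5]{BBS1}, and $\alpha_1(p)$ is described in the lower central series spectral
sequence in \cite{BaM}. These descriptions each concern one resolution, whereas Theorem C
concerns all of them.
\end{remark}

\begin{notn}
Spaces are pointed, and all limits and colimits are homotopy limits and colimits. We write
$\|\Yd\|$ for the realization of a simplicial space, $\sk_s\Yd$ for its $s$-skeleton in the
simplicial direction, and $c(\bV)$ for a constant simplicial space. An augmentation
$\Yd\to c(\bV)$ is the same as a map $\|\Yd\|\to\bV$. For a pointed simplicial set $K$, the
simplicial space $\bV\otimes K$ has one wedge summand $\bV$ in degree $i$ for each
non-basepoint $i$-simplex of $K$. The Moore chains of a simplicial group $G$ are
$C_sG=\bigcap_{i\geq1}\ker d_i$. When $G$ is abelian, $C_sG$ is isomorphic to the quotient
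of $G_s$ by the degenerate elements.
\end{notn}

\section{Simplicial operations}
\label{cops}

We begin by recalling the operations of \cite[\S 1]{BBS1}, in terms of the bigraded
homotopy groups of Dwyer, Kan, and Stover.

\begin{mysubsection}{CW objects}\label{scw}
For $s\geq0$ and $t\geq1$, let $\bS{s,t}:=\bS{t}\otimes(\Delta[s]/\partial\Delta[s])$, so
that $\bS{0,t}=c(\bS{t})$ and $\|\bS{s,t}\|\simeq\bS{s+t}$. For $s\geq 1$, let
$\bD{s,t}:=\bS{t}\otimes(\Delta[s]/\Lambda)$, where $\Lambda$ is the union of the faces
$d_1,\dotsc,d_s$. It contains $\bS{s-1,t}$ as its $0$-th face, and its realization is
contractible.

A \emph{CW object} $\Wd$ (cf.\ \cite[\S 2]{BBS2}) is obtained from a constant wedge of
spheres $c(\bW_0)$ by attaching, for $s=1,2,\dotsc$ in turn, copies of $\bD{s,t}$ along maps
$\bS{s-1,t}\to\sk_{s-1}\Wd$. These copies are its $(s,t)$-cells, and the $t$-spheres of
$\bW_0$ are its $(0,t)$-cells. We have
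\begin{equation}\label{eqlevels}
\bW_i~\simeq~\bigvee_{(s,t)\text{-cells}}\ \ \bigvee_{\theta:[i]\twoheadrightarrow[s]}\bS{t},
\end{equation}
where the summand indexed by $\theta$ is the corresponding iterated degeneracy of the cell.
Hence $C_s\widetilde H_t\Wd$ is free on the $(s,t)$-cells. The space $\|\Wd\|$ has one cell
of dimension $s+t$ for each $(s,t)$-cell.
\end{mysubsection}

\begin{mysubsection}{The spiral exact sequence}\label{sspiral}
Let $\Yd$ be a simplicial space with each $\bY_s$ connected, and let $C_s\Yd$ and $Z_s\Yd$
be the Moore chains and cycles of a Reedy fibrant replacement. They depend only on the
part of $\Yd$ in degrees $\leq s$, and $Z_0\Yd=\bY_0$. The spaces of maps from $\bD{s,t}$
and $\bS{s,t}$ to $\Yd$ are $\Omega^tC_s\Yd$ and $\Omega^tZ_s\Yd$, respectively.
For $t\geq1$, set
$$
E^2_{s,t}\Yd:=\pi_s\pi_t\Yd\qquad\text{and}\qquad
\pin{s}{t}\Yd:=\operatorname{coker}(d_0:\pi_tC_{s+1}\Yd\to\pi_tZ_s\Yd).
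$$
Realization induces $\pin{s}{t}\Yd\to\pi_{s+t}\|\Yd\|$, whose image is denoted by
$F_s\pi_{s+t}\|\Yd\|$. We use the following facts from \cite{DKS} (see in particular \S 8
there, and \cite[Theorem B.5]{BF}).
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item There are fibration sequences $Z_s\Yd\to C_s\Yd\to Z_{s-1}\Yd$, and natural
isomorphisms $\pi_tC_s\Yd\cong C_s\pi_t\Yd$.
\item There are exact sequences
$$
E^2_{s+1,t}\Yd~\to~\pin{s-1}{t+1}\Yd~\to~\pin{s}{t}\Yd~\to~E^2_{s,t}\Yd,
$$
with $\pin{-1}{\ast}=0$. The middle map commutes (up to sign) with the maps to
$\pi_{s+t}\|\Yd\|$. Thus $F_{s-1}\subseteq F_s$, and $F_s/F_{s-1}$ is a subquotient of
$E^2_{s,t}\Yd$.
\item $F_{N-1}\pi_N\|\Yd\|=\pi_N\|\Yd\|$.
\end{enumerate}
\end{mysubsection}

\begin{defn}\label{dop}
Let $\Wd$ be a CW object with an augmentation $\vare:\|\Wd\|\to\bV$. \emph{Full data} for an
operation of order $s+1$ is a map $g:\bS{s,N-s}\to\Wd$, and the associated \emph{value} is
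$\vare\circ\|g\|\in\pi_N\bV$. Thus the values of order $s+1$ form the subgroup
$\vare_\#F_s\pi_N\|\Wd\|$.
\end{defn}

The map $g$ consists of a class $f\in\pi_{N-s}\bW_s$ and coherent nullhomotopies of its
iterated faces, as in \cite[\S 1]{BBS1}; the choices of these lie in the groups
$\pi_{N-i}\bW_i$ for $i<s$. The operation involves only $\sk_s\Wd$. An $(i,t)$-cell is
attached using classes and choices in dimensions less than $i+t$, and the extension of
$\vare$ over it is a choice in $\pi_{i+t}\bV$. This justifies the comment following
Definition \ref{dadm}.

\begin{remark}\label{rneed}
Neither of the two restrictions in Definition \ref{dgen}(iii) can be omitted. If cells of
total dimension $N$ are allowed, any $x\in\pi_N\bV$ is a secondary value for $\bS{1,N-1}$,
augmented by $x$ itself. If nothing is required of $\bW_0$, and $\bV$ has dimension less
than $N$, then $x$ is a secondary value for $c(\bV)$ with $f=0$.
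\end{remark}

\begin{remark}\label{rrestricted}
The operations of \cite{BBS1} are defined for restricted simplicial spaces $\Ud$. If each
$\bU_s$ is a wedge of spheres, freely adjoining degeneracies yields a simplicial space $\Wd$
with the same homotopy colimit, and full data for $\Ud$ yield full data for $\Wd$ with the
same value. Moreover, $\Wd$ is equivalent to a CW object whose cells are the spheres of the
$\bU_s$. Indeed, $\bW_s=(\sk_{s-1}\Wd)_s\vee\bU_s$, and each fundamental class of $\bU_s$
becomes a Moore chain on multiplying it by a suitable product of degenerate classes. These
corrections lie in the first summand, so they define a self-equivalence of $\bW_s$ under
that summand. Nothing is lost, therefore, by using CW objects.
\end{remark}

We shall need two ways of constructing CW objects.

\begin{lemma}\label{lskel}
For each CW object $\Wd$ and each $n$, there is a CW object $\Wd^{(n)}\to\Wd$ whose cells
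are those of $\Wd$ of total dimension $\leq n$. The map $\|\Wd^{(n)}\|\to\|\Wd\|$ is
$n$-connected.
\end{lemma}

\begin{proof}
Suppose that $\Ad\to\sk_{s-1}\Wd$ has been built from the cells of total dimension $\leq n$
in degrees $<s$. By \eqref{eqlevels}, in degree $i$ this is the inclusion of a sub-wedge
which omits only spheres of dimension $>n-i$, so it is $(n-i)$-connected. The Moore chains
in degree $i$ are a natural retract (as a set) of the $i$-simplices of a simplicial group.
So \S\ref{sspiral}(a), the five lemma, and induction on $j$ show that
$\pi_tZ_j\Ad\to\pi_tZ_j\sk_{s-1}\Wd$ is bijective for $1\leq t<n-j$, and onto for $t=n-j$.
Taking $j=s-1$, we see that the attaching map of any $(s,t)$-cell with $s+t\leq n$ lifts to
$\Ad$. This completes the induction. The remaining cells of $\|\Wd\|$ have dimension $>n$.
\end{proof}

\begin{lemma}\label{lapprox}
Let $\Yd$ be a simplicial space in which each $\bY_s$ is a wedge of simply-connected
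$p$-local spheres, of finite type. Then there is a CW object $\Wd$, with a map $\Wd\to\Yd$
which is a $p$-localization in each degree, whose $(s,t)$-cells correspond to a
$\Zp$-basis of $C_s\widetilde H_t\Yd$.
\end{lemma}

\begin{proof}
Suppose that $\Ad=\sk_{s-1}\Wd\to\Yd$ has been constructed, and is a $p$-localization in
degrees $<s$. By \S\ref{sspiral}(a), $\pi_tZ_{s-1}\Ad\to\pi_tZ_{s-1}\Yd$ is then a
$p$-localization for $t\geq2$. The Hurewicz map $\pi_t\Yd\to\widetilde H_t\Yd$ is onto, so we
may lift a basis of the finitely generated free module $C_s\widetilde H_t\Yd$ to elements
$e\in\pi_tC_s\Yd$. After multiplying $e$ by an integer prime to $p$, the class $d_0e$ lifts
to $\pi_tZ_{s-1}\Ad$. Attach an $(s,t)$-cell along this lift, and map it to $\Yd$ by $e$.
By \eqref{eqlevels} and the Dold--Kan decomposition of $\widetilde H_t\bY_s$, the resulting
map $\bW_s\to\bY_s$ is an isomorphism in homology with coefficients in $\Zp$.
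\end{proof}

\section{Suspensions}
\label{csusp}

All our upper bounds rest on the following vanishing line.

\begin{prop}\label{pvanish}
Let $m\geq1$, and let $\Wd$ be a CW object in which every $(s,t)$-cell has $t\geq2$ and
$t-1\geq ms$. Then every element of $\pi_N\|\Wd\|$ is a value of an operation of order at
most $\lceil N/(m+1)\rceil$.
\end{prop}

\begin{proof}
We claim that $C_n\pi_t\Wd=0$ if $t-1<mn$. By Hilton's Theorem \cite{H}, $\pi_t\bW_n$ is
generated by composites $w\circ\gamma$, where $w$ is an iterated Whitehead product of
summands of \eqref{eqlevels}, of dimension at most $t$. Suppose the factors of $w$ are
indexed by $(s_j,t_j)$-cells and surjections $\theta_j:[n]\to[s_j]$. Then
$$
m\sum_j s_j~\leq~\sum_j(t_j-1)~\leq~t-1~<~mn .
$$
There are exactly $s_j$ values of $i\in\{0,\dotsc,n-1\}$ with
$\theta_j(i)\neq\theta_j(i+1)$. Hence some $i$ has $\theta_j(i)=\theta_j(i+1)$ for all $j$.
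All the factors of $w$ then lie in the image of the $i$-th degeneracy, and so does
$w\circ\gamma$. This proves the claim.

It follows that $E^2_{n,N-n}\Wd=0$ for $n>(N-1)/(m+1)$. By \S\ref{sspiral}(b)--(c),
$\pi_N\|\Wd\|=F_n$ for $n=\lfloor(N-1)/(m+1)\rfloor=\lceil N/(m+1)\rceil-1$.
\end{proof}

\begin{corollary}\label{csphere}
The following classes in dimension $N$ are values of admissible operations:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For $N>k\geq3$, every element of $\pi_N\bS{k}$, with $\bW_0=\ast$ and order at most
$\lceil N/(k-1)\rceil$. For a suspension, order $2$ suffices.
\item For $2\leq a\leq b$ and $N=a+b-1\geq4$, the Whitehead product
$[\iota_a,\iota_b]\in\pi_N(\bS{a}\vee\bS{b})$, with $\bW_0=\bS{a}$ and order at most $3$.
\item Every element in $\pi_3$ of a finite wedge of $2$-spheres, with $\bW_0=\ast$ and order
at most $3$.
\end{enumerate}
\end{corollary}

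\begin{proof}
For (a), take $\Wd=\bS{1,k-1}$ and $m=k-2$. Since $Z_1\Wd\simeq\bS{k-1}$, the suspensions
form $F_1$. For (b), we have $b\geq3$; take $\Wd=\bS{0,a}\vee\bS{1,b-1}$ and $m=b-2$, and
note that $N\leq 2b-1\leq3(b-1)$. For (c), apply \S\ref{sspiral}(c) to a wedge of copies of
$\bS{1,1}$.
\end{proof}

\section{The three-sphere}
\label{cthree}

Let $p$ be any prime, possibly $2$, and let $\bX$ be the $3$-connected cover of $\bS{3}$.
The loop space $\Omega\bX$ is the circle bundle over $\Omega\bS{3}$ whose Euler class $c$
generates $H^2\Omega\bS{3}$. Recall that $H^\ast\Omega\bS{3}$ is a divided power algebra,
with generators $\gamma_i=c^i/i!$. To obtain admissible operations we shall have to discard
the cells of total dimension $\geq N$, and the next lemma makes this possible.

\begin{lemma}\label{lhur}
If $N\geq4$ and $N\neq2p$, the Hurewicz map $\pi_{N-1}\Omega\bX\to H_{N-1}(\Omega\bX;\Zp)$
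is zero.
\end{lemma}

\begin{proof}
We use coefficients in $\Zp$. By the Gysin sequence, the target vanishes unless $N=2m$, when
it is $\Zp/m$. Suppose that $x\in\pi_{2m-1}\Omega\bX$ has Hurewicz image $h(x)\neq0$. As
this homotopy group is finite, we may assume that $x$ is $p$-primary.

Let $\bar x$ be the image of $x$ in $\pi_{2m-1}\Omega\bS{3}$, and let
$\bQ:=\Omega\bS{3}\cup_{\bar x}e^{2m}$. Its cohomology is free and concentrated in even
degrees. The classes $\gamma_i$ for $i<m$ extend uniquely to $\bQ$, and $H^{2m}\bQ$ has a
basis consisting of an extension of $\gamma_m$ and the class $e$ of the new cell. Write
$c\gamma_{m-1}=m\gamma_m+\lambda e$.

The circle bundle over $\bQ$ with Euler class $c$ has the form
$\Omega\bX\cup_xe^{2m}\cup e^{2m+1}$, so its homology in degree $2m-1$ is
$(\Zp/m)/\langle h(x)\rangle$. By the Gysin sequence, this group is also $\Zp/(m,\lambda)$.
Therefore $\lambda/m\notin\Zp$.

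Rationally, $c^m/m!=\gamma_m+(\lambda/m)e$, so
$$
\gamma_i\gamma_{m-i}~=~\binom{m}{i}\Big(\gamma_m+\frac{\lambda}{m}e\Big)
\qquad\text{for }0<i<m .
$$
Integrality forces $p$ to divide all these binomial coefficients, so $m$ is a power of $p$.
Put $n:=m/p$. Then $n>1$, since $N\neq2p$. Similarly,
$\gamma_n^p=\mu(\gamma_m+(\lambda/m)e)$ with $\mu=m!/(n!)^p$, and $\mu$ is divisible by $p$
exactly once. Hence $\mu\lambda/m$ is a unit, and modulo $p$ the class
$\cP^n\gamma_n=\gamma_n^p$ is a non-zero multiple of $e$. (For $p=2$, read
$\operatorname{Sq}^{2n}$ for $\cP^n$.)

The James splitting \cite{J1} provides a map $\Sigma\Omega\bS{3}\to\bS{2n+1}$ which pulls
the fundamental class back to the suspension of $\gamma_n$. Let $y\in\pi_{2m}\bS{2n+1}$ be
its composite with $\Sigma\bar x$. By the above, $\cP^n$ is non-zero in the cofiber of $y$.
For odd $p$ this is impossible when $n>1$, by \cite{L}. For $p=2$ it forces $n=2$ or $n=4$,
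by \cite{A}. Then $y$ is an odd multiple of a generator of the $2$-component of
$\pi_8\bS{5}$ or $\pi_{16}\bS{9}$, which are cyclic of orders $8$ and $16$ (see \cite{T2}).
But $4x=0$, since $4$ annihilates the $2$-torsion of $\pi_\ast\bS{3}$ by \cite{J2}. Thus
$4y=0$, a contradiction.
\end{proof}

\begin{prop}\label{pthree}
For $N>2p$, every $p$-primary element of $\pi_N\bS{3}$ is a value of an admissible operation
of order at most $\lceil N/2p\rceil$, with $\bW_0=\bS{2p}$.
\end{prop}

\begin{proof}
In Steps 1 and 2, all spaces are localized at $p$.

\medskip\noindent\textbf{Step 1:}\quad
By James \cite{J2} for $p=2$, and Toda \cite{T1} for odd $p$, there is a fibration sequence
$J_{p-1}\bS{2}\to\Omega\bS{3}\to\Omega\bS{2p+1}$. The class $c$ gives a $p$-local
equivalence of $J_{p-1}\bS{2}$ with $\mathbb C\mathbf P^{p-1}$, so on passing to
$2$-connected covers we obtain a fibration sequence
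\begin{equation}\label{eqtoda}
\bS{2p-1}~\to~\Omega\bX~\to~\Omega\bS{2p+1}.
\end{equation}

Let $\Bd$ be obtained by applying $\Omega$ to $\bS{1,2p}$ in each degree. Thus $\bB_s$ is the
loop space of a wedge of $s$ copies of $\bS{2p}$, and $\|\Bd\|\simeq\Omega\bS{2p+1}$ by
\cite[Theorem B.4]{BF}. Let $\bP_s$ be the pullback of \eqref{eqtoda} along
$\bB_s\to\|\Bd\|$. Since pulling back along a fixed map preserves homotopy colimits,
$\|\Pd\|\simeq\Omega\bX$.

Up to homotopy, $\bB_s\to\|\Bd\|$ factors through $\bB_0=\ast$. Hence
$\bP_s\simeq\bB_s\times\bS{2p-1}$, and
$$
\Sigma\bP_s~\simeq~\Sigma\bB_s\vee\bS{2p}\vee\Sigma^{2p}\bB_s
$$
is a wedge of simply-connected spheres of finite type, by the James splitting. So Lemma
\ref{lapprox} applies to $\Yd:=\Sigma\Pd$. It yields a CW object $\Wd$, made of integral
spheres, with $\bW_0=\bS{2p}$ and with a $p$-localization $\|\Wd\|\to\Sigma\Omega\bX_{(p)}$.

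\medskip\noindent\textbf{Step 2:}\quad
The product decompositions of the $\bP_s$ need not respect the face maps, but their Gysin
sequences do, since all are induced from \eqref{eqtoda}. We thus have exact sequences of
simplicial modules
$$
0~\to~H_{j-(2p-1)}\Bd~\to~H_j\Pd~\to~H_j\Bd~\to~0 .
$$
By the Bott--Samelson theorem, $H_\ast\Bd$ is the tensor algebra on the reduced free
simplicial module $M$ on $\Delta[1]/\partial\Delta[1]$, placed in internal degree $2p-1$.
Now $C_s(M^{\otimes w})=0$ for $s>w$, because a product of $w$ simplicial circles is
$w$-dimensional. Since $C_s$ is exact, $C_sH_j\Pd=0$ for $j<(2p-1)s$. Consequently every
$(s,t)$-cell of $\Wd$ has $t-1\geq(2p-1)s$.

\medskip\noindent\textbf{Step 3:}\quad
As $\bX$ is simply connected with finite homotopy groups, it is the product of its
localizations. We may therefore augment $\Wd$ by the composite
$$
\vare:\|\Wd\|~\to~\Sigma\Omega\bX_{(p)}~\to~\bX_{(p)}~\to~\bX~\to~\bS{3}.
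$$
A $p$-primary $x\in\pi_N\bS{3}$ is the image of the suspension of a class in
$\pi_{N-1}\Omega\bX_{(p)}$, and this suspension has zero Hurewicz image by Lemma \ref{lhur}.
So for some integer $a$ prime to $p$ there is a class $y\in\pi_N\|\Wd\|$ with
$\vare_\#y=ax$ and with zero integral Hurewicz image.

Let $\Wd':=\Wd^{(N-1)}$ be as in Lemma \ref{lskel}. It has finitely many cells, and
$\bW'_0=\bS{2p}$. By the relative Hurewicz theorem, $y$ maps to zero in
$\pi_N(\|\Wd\|,\|\Wd'\|)\cong H_N(\|\Wd\|,\|\Wd'\|)$, so it lifts to $\pi_N\|\Wd'\|$. By
Step 2, Proposition \ref{pvanish} applies to $\Wd'$ with $m=2p-1$. Thus $ax$ is a value of
the required kind, and so is $x$, which is a multiple of $ax$.
\end{proof}

\section{Lower bounds}
\label{clower}

In this section $p$ is an odd prime. By Serre \cite{S}, the first $p$-torsion in
$\pi_\ast\bS{3}$ is a group of order $p$ in dimension $2p$, and an element of
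$\pi_{2p}\bS{3}$ has non-zero $p$-component if and only if $\cP^1$ is non-zero in its
cofiber. Moreover, $\pi_t\bS{k}$ has no $p$-torsion for $t<2p$ and any $k$.

We shall map an arbitrary CW object to a test object built of $p$-local spheres. Call a CW
object made of $p$-local spheres \emph{steep} if each of its $(s,t)$-cells has
$s\geq t-1\geq1$.

\begin{lemma}\label{llie}
If $\Yd$ is steep, then $E^2_{s,t}\Yd=0$ and $\pin{s}{t}\Yd=0$ whenever $s\leq t-2$ and
$s+t\leq2p$, except possibly for $(s,t)=(p-1,p+1)$.
\end{lemma}

\begin{proof}
If $(s,t)$ is in the stated region and $s\geq1$, so is $(s-1,t+1)$. By \S\ref{sspiral}(b) it
therefore suffices to treat $E^2_{s,t}$. Since $\bY_0=\ast$, we may assume that $s\geq1$, so
that $d:=t-1\leq2p-2$.

\medskip\noindent\textbf{Step 1:}\quad
For a free graded $\Zp$-module $M$, let $L(M)=\bigoplus_{w\geq1}L_w(M)$ be the free graded
Lie algebra, that is, the Lie subalgebra of the tensor algebra generated by $M$, with
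$L_w(M)\subseteq M^{\otimes w}$. Let $\bU$ be a wedge of simply-connected $p$-local spheres.
By the theorems of Hilton and Serre, the groups $\pi_d\Omega\bU$ for $d\leq2p-2$ are free on
the basic products and the self-brackets of the basic products of odd degree. So in this
range the Hurewicz map identifies the Samelson Lie algebra $\pi_\ast\Omega\bU$ with
$L(\widetilde H_{\ast+1}\bU)$.

The lower central series is natural for all maps of such wedges. Thus the simplicial module
$\pi_t\Yd$ has a finite filtration whose quotients are the parts of internal degree $d$ of
$L_w(M)$, for $1\leq w\leq d$. Here $M$ is the simplicial graded module
$\widetilde H_{\ast+1}\Yd$. We must show that $\pi_s$ of each quotient vanishes.

\medskip\noindent\textbf{Step 2:}\quad
Since $\Yd$ is steep, $M$ lies in positive internal degrees, and the Moore complex of its
part of internal degree $j$ vanishes below simplicial degree $j$. By the Eilenberg--Zilber
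theorem, the part of $M^{\otimes w}$ of internal degree $d$ has $\pi_s=0$ for $s<d$.

If $p\nmid w$, then $L_w(M)$ is a natural retract of $M^{\otimes w}$, since iterated
bracketing restricts to multiplication by $w$ on $L_w(M)$ (Dynkin--Specht--Wever). As
$s\leq d-1$, this disposes of all such $w$. Since $w\leq2p-2$, only $w=p$ remains.

\medskip\noindent\textbf{Step 3:}\quad
If $w=p$, then $t\geq p+1$, so $s\leq p-2$ outside the exceptional bidegree. It thus
suffices to show that $L_p(M)$ is $(p-2)$-connected. We know that $M^{\otimes p}$ is
$(p-1)$-connected, so it is enough to prove the same for $M^{\otimes p}/L_p(M)$.

By the Poincar\'e--Birkhoff--Witt theorem (see \cite[Ch.\ 8]{N}), this quotient has a natural
finite filtration with quotients
$$
\bigotimes_{v<p}\Sym^{a_v}(L_v(M)),\qquad \sum_v v\,a_v=p,
$$
where $\Sym$ denotes the graded symmetric power. If all the $a_v$ are less than $p$, such a
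quotient is a natural retract of $M^{\otimes p}$. The only other one is
$$
\Sym^p(M)~=~\bigoplus_{a+b=p}\Sym^a(M_{\rm even})\otimes\Lambda^b(M_{\rm odd}),
$$
with ordinary symmetric and exterior powers on the right. For a connected simplicial free
module, the $a$-th symmetric and exterior powers are $(a-1)$-connected, by the d\'ecalage
isomorphisms of \cite[I.4.3.2.1]{I}. Hence $\Sym^p(M)$ is $(p-1)$-connected too.
\end{proof}

\begin{prop}\label{psteenrod}
Let $\Ud$ be a $(p-1)$-skeletal CW object, and let $u\in H^3(\|\Ud\|;\Fp)$ restrict to zero
on $\bU_0$. Then $\cP^1u=0$.
\end{prop}

\begin{proof}
Write $\bK:=K(\ZZ/p,3)$.

\medskip\noindent\textbf{Step 1:}\quad
We construct a steep $\Yd$, with cells of total dimension $\leq2p$, and an augmentation
$\kappa:\|\Yd\|\to\bK$, such that $\pin{s}{t}\Yd\to\pi_{s+t}\bK$ is
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item onto, whenever $s\geq1$;
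\item injective, whenever $s+t<2p$, or $s+t=2p$ and $s\leq p-2$.
\end{enumerate}

Start with the $p$-local $\bS{1,2}$, augmented by a generator of $\pi_3\bK$. Then (a) holds,
and will continue to hold: the only bidegrees to check are $(1,2)$ and $(2,1)$, and the
second follows from the first by \S\ref{sspiral}(b).

For $s=1,2,\dotsc$ in turn, and all $t\geq2$ with $s+t<2p$, attach $p$-local $(s+1,t)$-cells
along generators of the kernel of $\pin{s}{t}\Yd\to\pi_{s+t}\bK$, and extend $\kappa$ over
them. By Lemma \ref{llie}, the kernel is zero unless $s\geq t-1$, so the object remains
steep. The new cells do not alter $Z_s\Yd$, so the map is now injective in these bidegrees.
Later stages alter neither $Z_s\Yd$ nor $C_{s+1}\Yd$, so it stays injective.

This gives (b) for $s+t<2p$ and $t\geq2$, since $\bY_0=\ast$. The case $t=1$ follows, because
$E^2_{\ast,1}\Yd=0$ and so $\pin{s-1}{2}\Yd\cong\pin{s}{1}\Yd$. Finally, if $s+t=2p$ and
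$s\leq p-2$, then $\pin{s}{t}\Yd=0$ by Lemma \ref{llie}.

\medskip\noindent\textbf{Step 2:}\quad
By Lemma \ref{lskel}, restriction to $\|\Ud^{(2p+1)}\|$ is injective on $H^{2p+1}$. We may
thus assume that all cells of $\Ud$ have total dimension $\leq2p+1$. We construct a map
$\psi:\Ud\to\Yd$, together with a homotopy $\kappa\circ\|\psi\|\simeq u$, by induction on the
simplicial skeleta. On $c(\bU_0)$ take the zero map, and a nullhomotopy of $u|_{\bU_0}$.

Consider an $(s,t)$-cell with $s\geq1$ and attaching map $\phi$. The class of
$\psi\circ\phi$ in $\pin{s-1}{t}\Yd$ maps to zero in $\pi_{s+t-1}\bK$, because $u$ extends
over the cell. Since $s-1\leq p-2$ and $s-1+t\leq2p$, this class is zero by (b). Thus $\psi$
extends over the cell.

The space of such extensions is a non-empty fiber of the loop map
$\Omega^tC_s\Yd\to\Omega^tZ_{s-1}\Yd$, so it is a torsor for $\Omega^tZ_s\Yd$. It maps
equivariantly to the corresponding space of extensions of $\kappa\circ\|\psi\|$, which is a
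torsor for $\Omega^{s+t}\bK$. By (a), this map is onto on components. We may therefore choose
the extension of $\psi$ so that the homotopy extends as well.

It follows that $\cP^1u$ is pulled back from $H^{2p+1}(\|\Yd\|;\Fp)$. This group is zero,
since $\Yd$ has no cells of total dimension above $2p$.
\end{proof}

\begin{thm}\label{tlower}
Let $\Wd$ be a $(p-2)$-skeletal CW object, with an augmentation $\vare:\|\Wd\|\to\bS{3}$
whose degree on each $3$-sphere of $\bW_0$ is divisible by $p$. Let $g:\bS{s,2p-s}\to\Wd$ be
full data for an operation of order $s+1<p$, such that $\|g\|$ is zero in reduced mod $p$
homology. Then the value $x=\vare\circ\|g\|\in\pi_{2p}\bS{3}$ has trivial $p$-component.
\end{thm}

\begin{proof}
Let $\Ud$ be obtained from $\Wd$ by attaching an $(s+1,2p-s)$-cell along $g$. It is a
$(p-1)$-skeletal CW object with $\bU_0=\bW_0$, and $\vare$ extends to a map
$$
\|\Ud\|~=~\|\Wd\|\cup_{\|g\|}e^{2p+1}~\longrightarrow~\bS{3}\cup_xe^{2p+1}
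$$
of degree one on the new cell. Since $\|g\|$ is zero in reduced mod $p$ cohomology, this map
is injective on $H^{2p+1}(-;\Fp)$. The pullback $u$ of the three-dimensional generator
vanishes on $\bU_0$, so $\cP^1u=0$ by Proposition \ref{psteenrod}. Hence $\cP^1$ is zero in
the cofiber of $x$.
\end{proof}

\section{Wedges of spheres}
\label{cwedge}

We now assemble the results of the previous sections. Whitehead products here are those of
classes of dimension at least $2$; the others are accounted for by the group structure and
the action of $\pi_1$.

\begin{thm}\label{tomega}
We have $\omega(3)=3$, and $\omega(2p)=p$ for each odd prime $p$. For all other $N$,
$\omega(N)\leq\max\{3,\lceil N/4\rceil\}$. These statements remain true if the subgroups in
Definition \ref{dgen} are also required to contain all Whitehead products.
\end{thm}

\begin{proof}
Steps 1--3 give the upper bounds, and Steps 4--5 the lower bounds. For the former, let
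$r:=p$ if $N=2p$ for an odd prime $p$, and $r:=\max\{3,\lceil N/4\rceil\}$ otherwise. In
either case $r\geq\max\{3,\lceil N/4\rceil\}$. Write $\G:=\G^r_N$. The items (i)--(iii) below
are those of Definition \ref{dgen}.

\medskip\noindent\textbf{Step 1:}\quad
It suffices to treat simply-connected wedges. Indeed, the case $N=1$ is clear. For $N\geq2$,
the universal cover of $\bV$ is equivalent to the wedge of the $\pi_1\bV$-translates of its
spheres of dimension $\geq2$. Any class in $\pi_N\bV$ comes from a finite sub-wedge $\bU$, and
(ii) applies to $\bU\to\bV$ by (i).

For simply-connected $\bV$, the case $N=2$ follows from (i), and the case $N=3$ from (i), (ii),
and Corollary \ref{csphere}(c). So assume $N\geq4$.

\medskip\noindent\textbf{Step 2:}\quad
We show that $\G(\bS{k})=\pi_N\bS{k}$ for all $k\geq 2$. This is clear for $k\geq N$, so let
$k<N$. For $k\geq5$ it follows from Corollary \ref{csphere}(a), as it does for $k=4$ and
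$N\leq7$. For $k=4$ and $N>7$, the Hopf fibration $\nu:\bS{7}\to\bS{4}$ gives
$$
\pi_N\bS{4}~=~\Sigma\pi_{N-1}\bS{3}~\oplus~\nu_\#\pi_N\bS{7}.
$$
The first summand consists of secondary values, and the second lies in $\G(\bS{4})$ by (ii).

Now let $k=3$. If $N$ is twice a prime, then $N/2\leq r$, and we use Corollary
\ref{csphere}(a) again. Otherwise, for each prime $p$, the $p$-component of the finite group
$\pi_N\bS{3}$ is zero if $N<2p$, and is covered by Proposition \ref{pthree} if $N>2p$. The
order used there is $\lceil N/2p\rceil\leq r$, and (iii) applies because we have already
treated $\bW_0=\bS{2p}$.

Finally, $\pi_N\bS{2}=\eta_\#\pi_N\bS{3}$ for the Hopf map $\eta$, so the case $k=2$ follows
from (ii).

\medskip\noindent\textbf{Step 3:}\quad
By Hilton's Theorem, $\pi_N\bV$ is the sum of the subgroups $w_\#\pi_N\bS{k}$, where
$w:\bS{k}\to\bV$ runs over the basic products with $k\leq N$. If $k<N$, this subgroup lies in
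$\G(\bV)$ by Step 2 and (ii). If $k=N$, then $w$ is either a fundamental class, or the image of
$[\iota_a,\iota_b]$ under a map $\bS{a}\vee\bS{b}\to\bV$ with $2\leq a\leq b<N$. In the latter
case $[\iota_a,\iota_b]\in\G(\bS{a}\vee\bS{b})$ by Corollary \ref{csphere}(b), Step 2, and
(iii), so $w\in\G(\bV)$ by (ii). This proves the upper bounds.

\medskip\noindent\textbf{Step 4:}\quad
Let $N=2p$ with $p$ an odd prime. Call a map $\phi:\bV\to\bS{3}$ \emph{tame} if its
restriction to each $2p$-sphere of $\bV$ has trivial $p$-component. Let
$\KK(\bV)\subseteq\pi_{2p}\bV$ be the subgroup of those $x$ for which $\phi_\#x$ has trivial
$p$-component for every tame $\phi$. The family $\KK$ satisfies (i), and it contains all
Whitehead products because $\bS{3}$ is an $H$-space. It satisfies (ii), since for $\varphi$ as
in (ii) the composite $\phi\circ\varphi$ is tame whenever $\phi$ is.

To verify (iii) for $r=p-1$, take an admissible operation of order $s+1<p$ associated to
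$\vare:\|\Wd\|\to\bV$, with $\KK(\bW_0)=\pi_{2p}\bW_0$, and let $\phi:\bV\to\bS{3}$ be any map.
We may assume that $\Wd$ is $s$-skeletal. Since $\bW_0$ has no $2p$-spheres, the restriction of
$\phi\circ\vare$ to $\bW_0$ is tame. If it has degree $d$ on a $3$-sphere $\iota$ of $\bW_0$,
it sends $\iota\circ\alpha_1(p)\in\KK(\bW_0)$ to $d\alpha_1(p)$, so $p$ divides $d$. Moreover,
$H_{2p}(\|\Wd\|;\Fp)=0$ by admissibility. Theorem \ref{tlower}, applied to $\phi\circ\vare$,
shows that the value lies in $\KK(\bV)$.

Thus $\G^{p-1}_{2p}\subseteq\KK$. Since the identity of $\bS{3}$ is tame,
$\alpha_1(p)\notin\KK(\bS{3})$. Therefore $\omega(2p)\geq p$.

\medskip\noindent\textbf{Step 5:}\quad
For $N=3$, let $\KK(\bV)\subseteq\pi_3\bV$ be generated by the Whitehead products and the
$\pi_1\bV$-translates of the three-dimensional fundamental classes. This family satisfies (i)
and (ii), and $\eta\notin\KK(\bS{2})$, since $[\iota_2,\iota_2]=\pm2\eta$.

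Consider an admissible operation of order $\leq2$ with $\KK(\bW_0)=\pi_3\bW_0$. The wedge
$\bW_0$ contains no $2$-sphere, as we see by applying (ii) to a retraction onto such a sphere.
By admissibility, $\bW_0$ and $\bW_1$ are then wedges of circles. So $\pi_3Z_0\Wd$ and
$\pi_2Z_1\Wd$ vanish by \S\ref{sspiral}(a), and the value is zero. Hence $\KK$ satisfies (iii)
for $r=2$, and $\omega(3)\geq3$.
\end{proof}

\begin{thm}\label{tmain}
For $n\geq3$, the least $r$ for which the operations of order $\leq r$ generate in all
dimensions $N\leq n$ is $3$ if $n\leq 5$, and the largest prime $p\leq n/2$ if $n\geq6$. This
holds whether or not the Whitehead products are admitted as generators.
\end{thm}

\begin{proof}
By Theorem \ref{tomega}, no smaller $r$ will do, and it remains to check that
$\lceil N/4\rceil\leq r$ for $4\leq N\leq n$. By Bertrand's postulate there is a prime
$q\leq\lfloor N/2\rfloor$ with $2q\geq\lfloor N/2\rfloor+1$. Then $q>N/4$, so
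$\lceil N/4\rceil\leq q\leq r$.
\end{proof}

\begin{remark}\label{rcompare}
In \cite[Definition 0.3]{BBS1} the augmentation is required to induce an equivalence
$\|\Wd\|\simeq\bV$. This holds for the operations of Corollary \ref{csphere}, and it can be
arranged for those of Proposition \ref{pthree}, as follows. After wedging on $\bS{1,2}$, the
augmentation is a split surjection from a finite simply-connected complex of dimension less
than $N$. It can be made an equivalence by attaching finitely many cells of dimension $\leq N$
to kill the relative homology. By \S\ref{sspiral}(c), each of these can be attached as an
$(s,t)$-cell with $s\geq1$, whose faces lie in dimension $t<N$. This changes neither $\bW_0$,
nor the order, nor the value. So, by induction on $N$, Theorem \ref{tmain} contains
\cite[Theorem C]{BBS1}.
\end{remark}

\begin{remark}\label{ropen}
Cohen's theorem takes the classes $\alpha_1(p)$ as generators. If we do the same, Steps 1--3
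of the proof of Theorem \ref{tomega} show that order $\max\{3,\lceil N/4\rceil\}$ suffices in
every dimension $N$: for $N=2p$, apply Proposition \ref{pthree} at the primes other than $p$.
We do not claim that this last bound is sharp. Our lower bounds use a different prime for each
order, and we do not know whether operations of bounded order suffice after localizing at a
fixed prime.
\end{remark}

\end{document}
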